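\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}{\noindent{\bf Proof}.}{\hfill $\Box$ \vspace*{4mm}}

\newcommand{\Real}{{\rm Re}\,}
\newcommand{\Imag}{{\rm Im}\,}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\wM}{\widetilde{M}}

\begin{document}

\title{\bf A short proof of the uniform stability of shock waves\\ in 2D compressible elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Morando, Trakhinin and Trebeschi on rectilinear shock waves in two-dimensional isentropic elastodynamics. Under their stability condition the shock is uniformly stable, and the linearized problem obeys an a priori estimate without loss of derivatives. The proof uses one explicit null vector of the symbol. Its product with the jump vector is the Lopatinski determinant, whose zeros are excluded by two elementary inequalities. The same vector gives a formula for solutions of the adjoint problem, and the estimate follows from Green's identity, for arbitrary initial data and source terms. No symmetrizer has to be constructed. The stabilizing role of the elastic force reduces to one application of the Cauchy--Schwarz inequality, and the uniform stability of compressive shocks for convex equations of state is an immediate consequence.
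\end{abstract}

\section{Introduction}
\label{s1}

Plane isentropic flows of a compressible inviscid elastic fluid obey the conservation laws
\begin{equation}\label{cl}
\left\{
\begin{array}{l}
\partial_t\rho +{\rm div}\,(\rho v)=0,\\
\partial_t(\rho v)+{\rm div}\,(\rho v\otimes v)+\nabla p-{\rm div}\,(\rho FF^{\top})=0,\\
\partial_t(\rho F_j)+{\rm div}\,(\rho F_j\otimes v-v\otimes\rho F_j)=0,\quad j=1,2.
\end{array}
\right.
\end{equation}
Here $\rho$, $v$ and $p=p(\rho)$ are the density, velocity and pressure, and $F_j=(F_{1j},F_{2j})$ are the columns of the deformation gradient $F$. The constraints ${\rm div}\,(\rho F_j)=0$ are imposed on the initial data. With their help \eqref{cl} becomes a symmetric system for $U=(p,v,F_1,F_2)$:
\begin{equation}\label{sym}
\frac{1}{\rho c^2}\frac{{\rm d}p}{{\rm d}t}+{\rm div}\,v=0,\qquad
\rho\frac{{\rm d}v}{{\rm d}t}+\nabla p-\rho\sum_{j=1}^2(F_j\cdot\nabla)F_j=0,\qquad
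\rho\frac{{\rm d}F_j}{{\rm d}t}-\rho(F_j\cdot\nabla)v=0,
\end{equation}
where ${\rm d}/{\rm d}t=\partial_t+v\cdot\nabla$ and $c^2=p'(\rho)$. We assume throughout the hyperbolicity conditions $\rho>0$, $p'(\rho)>0$.

A shock wave is called structurally stable if the corresponding shock front solution exists and is unique for a short time. Majda \cite{M1,M2} (see also \cite{Met,MZ}) reduced this property to the {\it uniform stability} of planar shocks, that is, to the uniform Kreiss--Lopatinski condition \cite{Kreiss} for the linearized problem with constant coefficients. For system \eqref{cl}, Morando, Trakhinin and Trebeschi \cite[Theorem 4.1]{MTT} found an explicit condition which implies uniform stability and an $H^2$ estimate without loss of derivatives. Our goal is a simpler proof of this theorem.

The proof in \cite{MTT} follows Blokhin's energy method (see \cite{BT}). The wave equation for the pressure is rewritten as a symmetric system for its second derivatives. A dissipative symmetrizer is then obtained from a Lyapunov matrix equation of order six, whose solvability is checked by the Li\'enard--Chipart criterion. Source terms are handled by reference to \cite{Tsiam}.

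Trakhinin \cite{T22} later proved by spectral analysis that the condition is also necessary for uniform stability, taking its sufficiency from \cite{MTT}. Shafeev and Trakhinin \cite{ST} extended the spectral analysis to three dimensions. These two papers are the closest to ours. The idea of working only with the one mode that travels towards an extreme shock goes back to Gardner and Kruskal \cite{GK} and to \cite{Tcmp}. The equation for the zeros of the Lopatinski determinant that results from our Lemma \ref{l1} appears in \cite{T22}, and for particular deformations already in \cite{MTT}. The compact form \eqref{usc} of the stability condition is also found in \cite{T22,ST}.

To get an estimate from spectral information one normally invokes a general theory. This may be Kreiss' symmetrizers \cite{Kreiss,M1}, with Rauch's theorem \cite{Rauch} for nonzero initial data. For symmetric systems with constant coefficients it may also be the elementary theorem of Gu\`es, M\'etivier, Williams and Zumbrun \cite{GMWZ}, which starts from a well-posed dissipative problem. Duality arguments are classical in this subject.

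Our proof of the theorem uses none of these results and no lemma of \cite{MTT}. It has three steps. We compute the Lopatinski determinant as one scalar product (Lemma \ref{l1}). We exclude its zeros by showing which real and imaginary values the relevant root of the dispersion relation cannot take (Lemma \ref{l2}). Finally, we write down solutions of the adjoint problem in closed form (Lemma \ref{l3}) and test the equations against them. The last step treats the initial data and both source terms at once, does not use the divergence constraints, and already works at the level of $L^2$.

Sections \ref{s2} and \ref{s3} state the free boundary problem and its linearization. Section \ref{s4} establishes uniform stability. Section \ref{s5} derives the estimate and completes the proof of the main result, Theorem \ref{t1}. In Section \ref{s6} we recover the consequences drawn in \cite{MTT} for convex equations of state. The passage there from uniform to structural stability is quoted from the general theory, as it is in \cite{MTT,T22,ST}.

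\section{Free boundary problem for shock waves}
\label{s2}

Let the front be $\Gamma(t)=\{x_1=\varphi(t,x_2)\}$, let $U^\pm$ be the states in $\{\pm(x_1-\varphi)>0\}$, and let $[\,\cdot\,]$ denote the jump from $-$ to $+$. Put
\[
N=(1,-\partial_2\varphi),\quad N^\perp=(\partial_2\varphi,1),\quad
\mathfrak{m}=\rho(v\cdot N-\partial_t\varphi),\quad
\mathfrak{M}=\mathfrak{m}^2-\rho^2|F^\top N|^2 .
\]
For a shock wave $[\rho]\neq0$ and $\mathfrak m\ne0$, and we orient the front so that $\mathfrak{m}>0$. The problem posed in \cite{MTT} is system \eqref{sym} on both sides of $\Gamma(t)$, with initial data and the jump conditions
\begin{equation}\label{bc}
[\mathfrak{m}]=0,\quad \mathfrak{M}[1/\rho]+|N|^2[p]=0,\quad [v\cdot N^\perp]=0,\quad
[F_j\cdot N^\perp]=0,\quad [\rho F_j\cdot N]=0\quad (j=1,2).
\end{equation}

The characteristic speeds of \eqref{sym} in a direction $n\in\mathbb{R}^2$ are the eigenvalues of a matrix $(v\cdot n)I+S$. The matrix $S$ interchanges the $v$-components and the $(p,F)$-components, and $S^2$ acts on the former as $c^2nn^\top+|F^\top n|^2I$. Hence the speeds are
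\begin{equation}\label{speeds}
v\cdot n\ \ \mbox{(three times)},\qquad v\cdot n\pm|F^\top n|,\qquad
v\cdot n\pm\sqrt{c^2|n|^2+|F^\top n|^2}.
\end{equation}
We consider Lax 1-shocks. This means that on $\Gamma(t)$, with $n=N$, all the speeds of $U^-$ exceed $\partial_t\varphi$, whereas for $U^+$ the smallest speed is less than $\partial_t\varphi$ and the others exceed it.

\section{Linearized problem for a rectilinear shock wave}
\label{s3}

We keep the notation of \cite{MTT}. Let constant states $\widehat U^\pm$ satisfy \eqref{bc} on the line $x_1=0$, in a frame where $\hat v_2^\pm=0$. Set
\[
R=\frac{\hat\rho^+}{\hat\rho^-},\qquad M=\frac{\hat v_1^+}{\hat c^+},\qquad
M_-=\frac{\hat v_1^-}{\hat c^-},\qquad \F=\frac{\widehat F^+}{\hat c^+},
\]
denote the columns of $\F$ by $\F_j=(\F_{1j},\F_{2j})$, and put
\[
M_i=\sqrt{\F_{i1}^2+\F_{i2}^2},\qquad M_*=\sqrt{1+M_1^2},\qquad \ell_0=\F_{11}\F_{21}+\F_{12}\F_{22}.
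\]
Conditions \eqref{bc} give
\begin{equation}\label{sbc}
\hat v_1^-=R\hat v_1^+,\qquad \widehat F_{1j}^-=R\widehat F_{1j}^+,\qquad
R(M^2-M_1^2)(\hat c^+)^2=[\hat p]/[\hat\rho],
\end{equation}
and the Lax conditions become
\begin{equation}\label{Lax}
M_1<M<M_*,\qquad M_-\sqrt{M^2-M_1^2}>M .
\end{equation}
We shall also use the positive numbers
\[
\wM=\sqrt{M^2-M_1^2},\qquad \beta=\sqrt{M_*^2-M^2},\qquad \sigma=\sqrt{M_*^2(1+M_2^2)-\ell_0^2}.
\]
Note that $\beta^2+\wM^2=1$. Since $M_1^2M_2^2=\ell_0^2+(\det\F)^2$, we also have
\begin{equation}\label{gram}
|\ell_0|\le M_1M_2,\qquad \sigma^2=M_*^2+M_2^2+(\det\F)^2 .
\end{equation}

All characteristics ahead of the shock run into the front, so the perturbation there needs no boundary condition and, as usual, is taken to be zero. From now on $U=(p,v,F_1,F_2)$ and $\varphi$ denote the dimensionless perturbations of the state behind the shock and of the front. With $L=\partial_t+\partial_1$, the linearized equations are
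\begin{equation}\label{ls}
\mathcal{L}U:=
\begin{pmatrix}
Lp+{\rm div}\,v\\
M^2Lv+\nabla p-\sum_j(\F_j\cdot\nabla)F_j\\
LF_1-(\F_1\cdot\nabla)v\\
LF_2-(\F_2\cdot\nabla)v
\end{pmatrix}=f\qquad\mbox{for}\ x\in\mathbb{R}^2_+=\{x_1>0\}.
\end{equation}
Thus $\mathcal{L}=\A_0\partial_t+\A_1\partial_1+\A_2\partial_2$ with real symmetric matrices $\A_i$ and $\A_0>0$. By \eqref{speeds}, the eigenvalues of $\A_0^{-1}\A_1$ are $1$ (three times), $1\pm M_1/M$ and $1\pm M_*/M$. So $\A_1$ is invertible and has six positive eigenvalues.

The linearized boundary conditions on $x_1=0$ are
\begin{equation}\label{lbc}
\left\{
\begin{array}{l}
\displaystyle v_1+d_0p-\frac{\ell_0}{M^2R}\,v_2=g_1,\\[8pt]
a_0p+(1-R)\partial_\star\varphi=g_2,\qquad v_2+(1-R)\partial_2\varphi=g_3,\\[4pt]
\displaystyle F_{1j}+\F_{1j}\,p-\frac{\F_{2j}}{R}\,v_2=g_{3+j},\qquad F_{2j}-\F_{1j}v_2=g_{5+j}\qquad (j=1,2),
\end{array}
\right.
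\end{equation}
where
\[
d_0=\frac{M_*^2+M^2}{2M^2},\qquad a_0=-\frac{\beta^2R}{2M^2},\qquad
\partial_\star=\partial_t-\frac{\ell_0}{M^2}\,\partial_2 .
\]
The source terms $f$ and $g=(g_1,\dots,g_7)$ and the initial data
\begin{equation}\label{id}
U|_{t=0}=U_0,\qquad \varphi|_{t=0}=\varphi_0
\end{equation}
are not subject to any divergence constraint.

Since $R\neq1$, the second line of \eqref{lbc} expresses $\partial_t\varphi$ and $\partial_2\varphi$ linearly through $U$ and $g$. Conversely, \eqref{lbc} can be solved successively for $p$, $v_2$, $v_1$ and $F_{ij}$. Let $\chi=(1-1/R)\varphi$. For $g=0$ we get
\[
p+v_1=\partial_t\chi,\quad \beta^2p=-2M^2\partial_\star\chi,\quad v_2=R\,\partial_2\chi,\quad
F_{2j}=\F_{1j}v_2,\quad F_{1j}=\F_{2j}\partial_2\chi-\F_{1j}p ;
\]
these are the linearizations of the five groups of conditions in \eqref{bc}. Substitute them into
\[
\A_1U=\Big(p+v_1,\ \ p\,(1,0)+M^2v-\sum_j\F_{1j}F_j,\ \ F_1-\F_{11}v,\ \ F_2-\F_{12}v\Big).
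\]
The second component, for instance, equals $\beta^2p+M^2\partial_\star\chi=-M^2\partial_\star\chi$. By linearity, for general $g$ conditions \eqref{lbc} are equivalent to
\begin{equation}\label{flux}
\A_1U=b_0\,\partial_t\chi+b_2\,\partial_2\chi+\mathcal{C}g\qquad\mbox{on}\ x_1=0,
\end{equation}
where $\mathcal{C}$ is a constant invertible matrix and
\[
b_0=(1,-M^2,0,-\F_{11},0,-\F_{12},0),\qquad b_2=(0,\ell_0,R\wM^2,\F_{21},0,\F_{22},0).
\]

The stability condition of \cite[Theorem 4.1]{MTT}, written with the above abbreviations, is
\begin{equation}\label{usc0}
(M_*^2+M^2)\sigma^2-(R\wM^2+M_2^2)M_*^4+\ell_0^2(2\beta^2+M^2)>2|\ell_0|\beta M\sigma .
\end{equation}
As $\beta^2+M^2=M_*^2$ and $\sigma^2+\ell_0^2=M_*^2(1+M_2^2)$, the difference of its two sides equals $(M\sigma-|\ell_0|\beta)^2+M_*^4(1-R\wM^2)$. Therefore \eqref{usc0} is equivalent to
\begin{equation}\label{usc}
R\wM^2<1+\kappa^2,\qquad\mbox{where}\quad \kappa=\frac{M\sigma-|\ell_0|\beta}{M_*^2}.
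\end{equation}
Here $\kappa>0$, because $|\ell_0|\beta\le MM_2<M\sigma$ by \eqref{gram}.

\section{Spectral analysis for general deformations}
\label{s4}

Let $s\in\mathbb{C}$ and $\omega\in\mathbb{R}$ be the variables dual to $t$ and $x_2$. For $\Real s>0$ let $E(s,\omega)$ be the space of the values $W(0)$ of those solutions of
\begin{equation}\label{ode}
\A_1W'+(s\A_0+i\omega\A_2)W=0
\end{equation}
which decay as $x_1\to+\infty$. By Hersh's lemma \cite{Hersh}, its dimension is the number of positive eigenvalues of $\A_1$, namely six. Together with the front this matches the seven boundary conditions. We use the standard definition \cite{M1,Met}.

\begin{definition}\label{d1}
{\rm The shock wave is {\it uniformly stable} if there is a constant $C$ such that for all $\Real s>0$, $\omega\in\mathbb{R}$, $W\in E(s,\omega)$, $\chi\in\mathbb{C}$ and $g\in\mathbb{C}^7$ the transformed boundary condition
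\begin{equation}\label{tbc}
\A_1W=(sb_0+i\omega b_2)\chi+\mathcal{C}g
\end{equation}
implies $|W|+(|s|+|\omega|)|\chi|\le C|g|$.}
\end{definition}

Below the dot product is bilinear, without complex conjugation. For $\lambda\in\mathbb{C}$ put
\[
k=(\lambda,i\omega),\qquad \Omega=s+\lambda,\qquad \sigma_j=\F_j\cdot k .
\]
The dispersion relation for the fast waves is
\begin{equation}\label{disp}
M^2\Omega^2=k\cdot k+\sigma_1^2+\sigma_2^2=M_*^2\lambda^2+2i\ell_0\lambda\omega-(1+M_2^2)\omega^2 .
\end{equation}

\begin{lemma}\label{l1}
If \eqref{disp} holds, then the vector $X=(-k\cdot k,\ \Omega k,\ \sigma_1k,\ \sigma_2k)\in\mathbb{C}^7$ satisfies
\begin{align}
&(s\A_0+\lambda\A_1+i\omega\A_2)X=0,\label{null}\\
&\Delta:=X\cdot(sb_0+i\omega b_2)=-\Omega\,\big\{\beta^2\lambda^2+(R\wM^2-1)\omega^2\big\}.\label{Delta}
\end{align}
\end{lemma}

\begin{proof}
The matrix in \eqref{null} maps $(p,v,F_1,F_2)$ to
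\[
\Big(\Omega p+k\cdot v,\ \ M^2\Omega v+pk-\sum_j\sigma_jF_j,\ \ \Omega F_1-\sigma_1v,\ \ \Omega F_2-\sigma_2v\Big),
\]
so \eqref{null} follows from \eqref{disp}. Next, $i\omega\F_{2j}-s\F_{1j}=\sigma_j-\Omega\F_{1j}$, whence
\[
\Delta=-s\,k\cdot k+\Omega\lambda(i\ell_0\omega-M^2s)-R\wM^2\Omega\,\omega^2+\lambda\sum_j\sigma_j(\sigma_j-\Omega\F_{1j}).
\]
By \eqref{disp} the last sum is $M^2\Omega^2-k\cdot k-\Omega(M_1^2\lambda+i\ell_0\omega)$. Thus
\[
\Delta=\Omega\big\{-k\cdot k+\wM^2\lambda^2-R\wM^2\omega^2\big\},
\]
which is \eqref{Delta}, since $k\cdot k=\lambda^2-\omega^2$ and $1-\wM^2=\beta^2$.
\end{proof}

We now choose a root of \eqref{disp}. Introduce
\[
\tau=\frac{MM_*}{\beta^2}\Big(s-\frac{i\ell_0\omega}{M_*^2}\Big),\qquad \theta=\frac{\sigma\omega}{\beta M_*};
\]
these variables correspond to the canonical form of the wave operator in \cite{MTT}. Completing the square turns \eqref{disp} into $\big(\lambda+i\ell_0\omega/M_*^2-M\tau/M_*\big)^2=\tau^2+\theta^2$. For $\Real s\ge0$ we take
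\begin{equation}\label{root}
\lambda=\lambda(s,\omega)=\frac{M}{M_*}\,\tau+\sqrt{\tau+i\theta}\,\sqrt{\tau-i\theta}-\frac{i\ell_0\omega}{M_*^2},
\end{equation}
with principal square roots. This function is continuous, positively homogeneous of degree one, and holomorphic in $s$ for $\Real s>0$. Both square roots have arguments in $[-\pi/4,\pi/4]$, so their product has nonnegative real part and
\begin{equation}\label{Rel}
\Real\lambda\ge\frac{M^2}{\beta^2}\,\Real s .
\end{equation}
From now on $X$ and $\Delta$ are evaluated at this root.

\begin{lemma}\label{l2}
Let $\Real s\ge0$.

{\rm (a)} If $\lambda$ is real and positive, then $\beta\lambda\ge|\omega|$.

{\rm (b)} If $\Real\lambda=0$, then $\beta|\lambda|\ge\kappa|\omega|$.
\end{lemma}

\begin{proof}
(a) We have $\Real\Omega\ge\lambda>0$. The imaginary part of \eqref{disp} is $M^2\,\Real\Omega\;\Imag\Omega=\ell_0\lambda\omega$, so $M|\Imag\Omega|\le|\ell_0\omega|/M\le M_2|\omega|$. The real part then gives
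\[
M_*^2\lambda^2-(1+M_2^2)\omega^2=M^2(\Real\Omega)^2-M^2(\Imag\Omega)^2\ge M^2\lambda^2-M_2^2\omega^2,
\]
that is, $\beta^2\lambda^2\ge\omega^2$.

(b) By \eqref{Rel}, $\tau=iy$ with $y$ real. If $|y|<|\theta|$, then $\Real\lambda=\sqrt{\theta^2-y^2}>0$. Hence $|y|\ge|\theta|$ and
\begin{equation}\label{imag}
\lambda=i\,{\rm sgn}\,y\,\Big(\frac{M}{M_*}|y|+\sqrt{y^2-\theta^2}\Big)-\frac{i\ell_0\omega}{M_*^2}.
\end{equation}
Therefore $|\lambda|\ge M|\theta|/M_*-|\ell_0\omega|/M_*^2=\kappa|\omega|/\beta$.
\end{proof}

\begin{proposition}\label{p1}
Under conditions \eqref{Lax} and \eqref{usc},
\begin{equation}\label{bound}
(|s|+|\omega|)\,\frac{|X|}{|\Delta|}\le C\qquad\mbox{for}\quad\Real s\ge0,\quad (s,\omega)\ne(0,0),
\end{equation}
and the shock wave is uniformly stable.
\end{proposition}

\begin{proof}
The functions $X$ and $\Delta$ are continuous and homogeneous of degrees two and three. By compactness, \eqref{bound} follows if neither factor in \eqref{Delta} vanishes for $(s,\omega)\neq(0,0)$.

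If $\Omega=0$, then $\Real\lambda=0$ by \eqref{Rel}. Then $k$ and $\sigma_j$ are purely imaginary, so \eqref{disp} forces $k=0$, and $s=0$.

If $\beta^2\lambda^2=(1-R\wM^2)\omega^2$, then $\lambda$ is either positive or purely imaginary. In the first case $\omega\ne0$ and $\beta^2\lambda^2<\omega^2$, contrary to Lemma \ref{l2}(a). In the second case Lemma \ref{l2}(b) gives $(R\wM^2-1)\omega^2\ge\kappa^2\omega^2$. By \eqref{usc}, $\omega=0$. Then $\lambda=0$, and $s=0$ by \eqref{disp}. This proves \eqref{bound}.

Now let $W(x_1)$ be a decaying solution of \eqref{ode}. By \eqref{null} and the symmetry of the matrices, $e^{-\lambda x_1}X\cdot\A_1W(x_1)$ is constant. It tends to zero at infinity, so $X\cdot\A_1W=0$ on $E(s,\omega)$. Multiplying \eqref{tbc} by $X$ we get $\Delta\chi=-X\cdot\mathcal{C}g$. Now \eqref{bound} gives $(|s|+|\omega|)|\chi|\le C|g|$, and \eqref{tbc} gives $|W|\le C|g|$.
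\end{proof}

\begin{remark}
{\rm The necessity of \eqref{usc}, proved in \cite{T22}, can be read off as well. Take $\omega=1$ and $y$ with $y\ell_0\ge0$ in \eqref{imag}. As $|y|$ runs over $[\theta,\infty)$, the number $\beta|\lambda|$ runs over $[\kappa,\infty)$. So if \eqref{usc} fails, $\Delta$ vanishes at a point with $\Real s=0$, where $X\neq0$. By dimension, $E(s,\omega)=\{W:X\cdot\A_1W=0\}$. Taking $\chi=1$ and $\mathcal{C}g=-\Delta\overline{X}/|X|^2$ in \eqref{tbc} and approaching that point contradicts Definition \ref{d1}.}
\end{remark}

\section{A priori estimate by duality}
\label{s5}

In this section \eqref{Lax} and \eqref{usc} are assumed. Fix $T>0$, let $Q=(0,T)\times\mathbb{R}^2_+$, and identify $\Sigma=(0,T)\times\mathbb{R}$ with the part $x_1=0$ of its boundary. We write $\|\cdot\|$ for the norm of $L^2(\mathbb{R}^2_+)$. Constants $C$ depend only on $T$ and the unperturbed flow.

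For $U,V\in H^1(Q)$ and $0\le t_1\le t_2\le T$, the symmetry of $\mathcal{L}$ gives Green's identity
\begin{equation}\label{green}
\int_{\mathbb{R}^2_+}\A_0U\cdot V\,{\rm d}x\,\bigg|_{t_1}^{t_2}
-\int_{t_1}^{t_2}\!\!\int_{\mathbb{R}}(\A_1U\cdot V)|_{x_1=0}\,{\rm d}x_2{\rm d}t
=\int_{t_1}^{t_2}\!\!\int_{\mathbb{R}^2_+}(\mathcal{L}U\cdot V+U\cdot\mathcal{L}V)\,{\rm d}x{\rm d}t .
\end{equation}
With $V=\overline{U}$ it yields, for any $t_0\in[0,T]$,
\begin{equation}\label{energy}
\max_{[0,T]}\|U(t)\|\le C\big\{\|U(t_0)\|+\|U\|_{L^2(\Sigma)}+\|\mathcal{L}U\|_{L^2(Q)}\big\}.
\end{equation}
So we only need to bound the trace of $U$, or, by \eqref{flux}, the first derivatives of $\chi$. We do this with the following test functions.

\begin{lemma}\label{l3}
Let $h\in C_0^\infty(\Sigma)$, and let $\partial$ be $\partial_t$ or $\partial_2$. There is a complex-valued $V\in H^2(Q)$ such that
\begin{equation}\label{adj}
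\mathcal{L}V=0\ \ \mbox{in}\ Q,\qquad V|_{t=T}=0,\qquad
b_0\cdot\partial_tV+b_2\cdot\partial_2V=\partial h\ \ \mbox{on}\ \Sigma,
\end{equation}
\begin{equation}\label{Vest}
\|V\|_{L^2(\Sigma)}+\max_{[0,T]}\|V(t)\|\le C\|h\|_{L^2(\Sigma)} .
\end{equation}
\end{lemma}

\begin{proof}
The transform $\hat h(s,\omega)=\int_\Sigma e^{st+i\omega x_2}h\,{\rm d}x_2{\rm d}t$ is entire in $s$. Integration by parts shows that for every $m$
\begin{equation}\label{decay}
|\hat h(s,\omega)|\le C_{m,h}\,e^{T\,\Real s}(1+|s|+|\omega|)^{-m}\qquad(\Real s\ge0).
\end{equation}
Let $\mu=s$ if $\partial=\partial_t$, and $\mu=i\omega$ if $\partial=\partial_2$. For $\gamma>0$ define
\begin{equation}\label{V}
V(t,x)=\frac1{4\pi^2}\int_{\mathbb{R}^2}e^{-st-\lambda x_1-i\omega x_2}\,\frac{\mu X}{\Delta}\,\hat h\;{\rm d}\xi\,{\rm d}\omega,\qquad s=\gamma+i\xi .
\end{equation}
By \eqref{bound}, the factor $\mu X/\Delta$ is bounded and holomorphic in $s$ for $\Real s>0$. By \eqref{Rel}, $|e^{-\lambda x_1}|\le1$. In view of \eqref{decay} we may differentiate under the integral sign, and by Cauchy's theorem $V$ does not depend on $\gamma$.

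The first equation in \eqref{adj} follows from \eqref{null}. The third follows from the definition of $\Delta$ and Fourier inversion, since $\partial h$ has the transform $-\mu\hat h$. For the second, use \eqref{decay} with $m=3$:
\[
|V(T,x)|\le C_h\int_{\mathbb{R}^2}(1+\gamma+|\xi|+|\omega|)^{-3}\,{\rm d}\xi\,{\rm d}\omega\to0\qquad\mbox{as}\ \gamma\to+\infty .
\]

Now take $\gamma=1$. Plancherel's theorem and \eqref{Rel} give, for each $x_1\ge0$,
\[
\|e^{t}V(\cdot,x_1,\cdot)\|_{L^2(\mathbb{R}^2)}\le Ce^{-M^2x_1/\beta^2}\|e^{t}h\|_{L^2(\Sigma)} .
\]
Since $|\lambda|\le C(|s|+|\omega|)$, the derivatives of $V$ obey the same bound with Sobolev norms of $h$ on the right. Hence $V\in H^2(Q)$ and $\|V\|_{L^2(\Sigma)}\le C\|h\|_{L^2(\Sigma)}$. The rest of \eqref{Vest} is \eqref{energy} for $V$ with $t_0=T$.
\end{proof}

\begin{proposition}\label{p2}
Every solution $(U,\varphi)\in H^1(Q)\times H^1(\Sigma)$ of \eqref{ls}--\eqref{id} satisfies
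\begin{equation}\label{L2}
\max_{[0,T]}\|U(t)\|+\|U\|_{L^2(\Sigma)}+\|\varphi\|_{H^1(\Sigma)}\le C\mathcal{N},
\end{equation}
where $\mathcal{N}=\|U_0\|+\|\varphi_0\|_{H^{1/2}(\mathbb{R})}+\|f\|_{L^2(Q)}+\|g\|_{L^2(\Sigma)}$.
\end{proposition}

\begin{proof}
Extend $\chi|_{t=0}$ to a function $\chi^0$ with $\|\chi^0\|_{H^1(\Sigma)}\le C\|\varphi_0\|_{H^{1/2}(\mathbb{R})}$, and put $\psi=\chi-\chi^0$. Then $\psi|_{t=0}=0$, and \eqref{flux} reads
\[
\A_1U=b_0\partial_t\psi+b_2\partial_2\psi+\tilde g\quad\mbox{on}\ \Sigma,\qquad \|\tilde g\|_{L^2(\Sigma)}\le C\mathcal{N}.
\]
Take $h$, $\partial$ and $V$ as in Lemma \ref{l3}. Since $\psi$ vanishes at $t=0$ and $V$ at $t=T$,
\[
\int_\Sigma(b_0\partial_t\psi+b_2\partial_2\psi)\cdot V=-\int_\Sigma\psi\,\partial h=\int_\Sigma h\,\partial\psi .
\]
Hence \eqref{green} on $[0,T]$ becomes
\[
\int_\Sigma h\,\partial\psi=-\int_{\mathbb{R}^2_+}\A_0U_0\cdot V|_{t=0}-\int_Qf\cdot V-\int_\Sigma\tilde g\cdot V .
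\]
By \eqref{Vest}, the right-hand side is at most $C\mathcal{N}\|h\|_{L^2(\Sigma)}$ in modulus. As $h$ is arbitrary, $\|\partial\psi\|_{L^2(\Sigma)}\le C\mathcal{N}$ for both choices of $\partial$. Together with $\psi|_{t=0}=0$ and $R\ne1$, this bounds $\varphi$ in $H^1(\Sigma)$. Then \eqref{flux} bounds $U$ in $L^2(\Sigma)$, and \eqref{energy} with $t_0=0$ completes the proof.
\end{proof}

We can now prove the main theorem of \cite{MTT}. As there, the a priori estimate concerns sufficiently smooth solutions; $(U,\varphi)\in H^3(Q)\times H^3(\Sigma)$ is enough.

\begin{theorem}\label{t1}
Suppose that a rectilinear shock wave satisfies the Lax conditions \eqref{Lax} and the stability condition \eqref{usc0}. Then it is uniformly stable, and solutions of the inhomogeneous problem \eqref{ls}--\eqref{id} obey the estimate
\begin{equation}\label{H2}
\begin{split}
\|U\|_{H^2(Q)}&+\|U_{|x_1=0}\|_{H^2(\Sigma)}+\|\varphi\|_{H^3(\Sigma)}\\
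&\le C\big\{\|U_0\|_{H^2(\mathbb{R}^2_+)}+\|\varphi_0\|_{L^2(\mathbb{R})}+\|f\|_{H^2(Q)}+\|g\|_{H^2(\Sigma)}\big\},
\end{split}
\end{equation}
where $C$ depends only on $T$ and the unperturbed flow.
\end{theorem}

\begin{proof}
Condition \eqref{usc0} is \eqref{usc}, so uniform stability is given by Proposition \ref{p1}.

Let $\mathcal{N}_2$ be the expression in braces in \eqref{H2}, and let $\partial^\alpha=\partial_t^{\alpha_0}\partial_2^{\alpha_2}$ with $|\alpha|\le2$. The pair $(\partial^\alpha U,\partial^\alpha\varphi)$ solves \eqref{ls}, \eqref{lbc} with the sources $\partial^\alpha f$, $\partial^\alpha g$. We estimate its initial data. By the trace theorem, $\|f(0)\|_{H^1(\mathbb{R}^2_+)}+\|\partial_tf(0)\|\le C\mathcal{N}_2$. Solving \eqref{ls} for $\partial_tU$ we therefore get
\[
\|\partial^\alpha U(0)\|_{H^{2-|\alpha|}(\mathbb{R}^2_+)}\le C\mathcal{N}_2 .
\]
For $|\alpha|=1,2$, the second line of \eqref{lbc} expresses $\partial^\alpha\varphi$ through $\partial^{\alpha'}U|_{x_1=0}$ and $\partial^{\alpha'}g$ with $|\alpha'|\le1$. The trace theorem, applied to $\partial^{\alpha'}U(0)\in H^1(\mathbb{R}^2_+)$ and $\partial^{\alpha'}g\in H^1(\Sigma)$, gives
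\[
\|\partial^\alpha\varphi(0)\|_{H^{1/2}(\mathbb{R})}\le C\mathcal{N}_2 .
\]
This holds for $\alpha=0$ too, because $\varphi_0$ and $\partial_2\varphi_0$ are now bounded in $L^2(\mathbb{R})$.

Proposition \ref{p2}, applied to all the pairs $(\partial^\alpha U,\partial^\alpha\varphi)$, bounds by $C\mathcal{N}_2$ the last two terms on the left of \eqref{H2} and the norms $\|\partial^\alpha U\|_{L^2(Q)}$. The remaining derivatives $\partial_1U$, $\partial_t\partial_1U$, $\partial_2\partial_1U$ and $\partial_1^2U$ are estimated in turn from $\partial_1U=\A_1^{-1}(f-\A_0\partial_tU-\A_2\partial_2U)$.
\end{proof}

\section{Stabilizing role of elasticity and convex equations of state}
\label{s6}

For $\F=0$ we have $\kappa=\wM=M$, and \eqref{usc} is Majda's condition $M^2(R-1)<1$ for isentropic gas dynamics \cite{M1}. In general \eqref{usc} reads
\[
\wM^2(R-1)<1+(\kappa^2-\wM^2),
\]
so the elastic force is stabilizing if $\kappa>\wM$. This inequality is the subject of Appendix B in \cite{MTT}. It follows from \eqref{gram}, the identity $M_1^2\beta^2+M_*^2\wM^2=M^2$ and the Cauchy--Schwarz inequality:
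\[
|\ell_0|\beta+M_*^2\wM\le M_2\,(M_1\beta)+M_*\,(M_*\wM)\le M\sqrt{M_2^2+M_*^2}\le M\sigma ,
\]
where the last inequality is strict when $\det\F\neq0$.

To pass to curved fronts we quote Majda's theorem \cite{M2,Met}, as applied to elastodynamics in \cite[Section 2]{ST} (see \cite{MZ} for the treatment of divergence constraints). Consider initial data for \eqref{sym}, \eqref{bc} which are sufficiently smooth in the Sobolev sense on both sides of the front, satisfy the constraints and the compatibility conditions, and stay in a compact set of hyperbolic states with $\det F\ne0$. Suppose that the rectilinear shocks obtained by freezing the data on the initial front lie in a compact set of uniformly stable Lax shocks. Then there is a unique smooth shock front solution on a short time interval. The structural hypothesis behind this theorem is the block structure condition. It holds by \cite{Met00}, because the speeds \eqref{speeds} have constant multiplicities when $\det F\neq0$.

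With structural stability understood in this sense, we recover \cite[Theorem 4.2]{MTT}.

\begin{theorem}\label{t2}
Let the function $p(\rho)$ be convex, for example $p=A\rho^\gamma$ with $A>0$, $\gamma>1$. Then every compressive ($R>1$) rectilinear shock wave satisfies the hypotheses of Theorem \ref{t1}. Consequently, compressive shock waves are structurally stable.
\end{theorem}

\begin{proof}
Let $q=[\hat p]/[\hat\rho]$. By convexity, $0<(\hat c^-)^2\le q\le(\hat c^+)^2$. Relations \eqref{sbc} give
\[
R(M^2-M_1^2)=\frac{q}{(\hat c^+)^2}\in(0,1],\qquad
\frac{M_-^2(M^2-M_1^2)}{M^2}=\frac{Rq}{(\hat c^-)^2}>1 .
\]
Since $R>1$, these imply \eqref{Lax}. Moreover, $R\wM^2\le1<1+\kappa^2$, which is \eqref{usc}.

At any point of a curved front, a rotation and a Galilean transformation bring the frozen shock to the form of Section \ref{s3} and do not change $R$. So the frozen shocks of a compressive front are uniformly stable Lax shocks, and Majda's theorem applies.
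\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} Blokhin A., Trakhinin Y. Stability of strong discontinuities in fluids and MHD. In: {\it Handbook of Mathematical Fluid Dynamics}, vol.~1, North-Holland, Amsterdam, 2002, 545--652.

\bibitem{GK} Gardner C.S., Kruskal M.D. Stability of plane magnetohydrodynamic shocks. {\it Phys. Fluids} {\bf 7} (1964), 700--706.

\bibitem{GMWZ} Gu\`es O., M\'etivier G., Williams M., Zumbrun K. Uniform stability estimates for constant-coefficient symmetric hyperbolic boundary value problems. {\it Comm. Partial Differential Equations} {\bf 32} (2007), 579--590; arXiv:math/0508376.

\bibitem{Hersh} Hersh R. Mixed problems in several variables. {\it J. Math. Mech.} {\bf 12} (1963), 317--334.

\bibitem{Kreiss} Kreiss H.-O. Initial boundary value problems for hyperbolic systems. {\it Comm. Pure Appl. Math.} {\bf 23} (1970), 277--298.

\bibitem{M1} Majda A. The stability of multi-dimensional shock fronts. {\it Mem. Amer. Math. Soc.} {\bf 41} (1983), no.~275.

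\bibitem{M2} Majda A. The existence of multi-dimensional shock fronts. {\it Mem. Amer. Math. Soc.} {\bf 43} (1983), no.~281.

\bibitem{Met00} M\'etivier G. The block structure condition for symmetric hyperbolic systems. {\it Bull. London Math. Soc.} {\bf 32} (2000), 689--702.

\bibitem{Met} M\'etivier G. Stability of multidimensional shocks. In: {\it Advances in the Theory of Shock Waves}, Birkh\"auser, Boston, 2001, 25--103.

\bibitem{MZ} M\'etivier G., Zumbrun K. Hyperbolic boundary value problems for symmetric systems with variable multiplicities. {\it J. Differential Equations} {\bf 211} (2005), 61--134.

\bibitem{MTT} Morando A., Trakhinin Y., Trebeschi P. Structural stability of shock waves in 2D compressible elastodynamics. {\it Math. Ann.} {\bf 378} (2020), 1471--1504; arXiv:1903.08245 (whose numbering we follow).

\bibitem{Rauch} Rauch J. $L_2$ is a continuable initial condition for Kreiss' mixed problems. {\it Comm. Pure Appl. Math.} {\bf 25} (1972), 265--285.

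\bibitem{ST} Shafeev A., Trakhinin Y. Three-dimensional structural stability of shock waves in elastodynamics. arXiv:2506.23572 (2025).

\bibitem{Tcmp} Trakhinin Y. A complete 2D stability analysis of fast MHD shocks in an ideal gas. {\it Comm. Math. Phys.} {\bf 236} (2003), 65--92.

\bibitem{Tsiam} Trakhinin Y. Dissipative symmetrizers of hyperbolic problems and their applications to shock waves and characteristic discontinuities. {\it SIAM J. Math. Anal.} {\bf 37} (2006), 1988--2024.

\bibitem{T22} Trakhinin Y. On weak stability of shock waves in 2D compressible elastodynamics. {\it J. Hyperbolic Differ. Equ.} {\bf 19} (2022); arXiv:2102.08916.

\end{thebibliography}

\end{document}
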